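# Uniqueness of Thomas–Fermi ground states and a sharp interpolation inequality for the Riesz energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground state of the equation $u+u^{q-1}=(I_\alpha*u^p)u^{p-1}$ in $\mathbb R^N$ is unique up to translation, for all admissible $N,\alpha,p,q$. The optimizer of the associated interpolation inequality is therefore unique up to symmetries. For $p>2$ we compute the jump of the ground state at the boundary of its support. We also prove the conjecture of Greco, Huang, Liu and Moroz on an explicit family of optimizers and sharp constants.

## 1. Introduction

Throughout the paper,
$$N\ge1,\qquad 0<\alpha<N,\qquad p>\frac{N+\alpha}{N},\qquad q>\frac{2Np}{N+\alpha}.\tag{1.1}$$
Let $I_\alpha(x)=\frac{\Gamma((N-\alpha)/2)}{2^\alpha\pi^{N/2}\Gamma(\alpha/2)}|x|^{\alpha-N}$ and $D(f)=\int f\,(I_\alpha*f)$. Let $\mathscr C$ be the best constant in
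$$D(|v|^p)\le \mathscr C\,\|v\|_2^{2p\theta}\|v\|_q^{2p(1-\theta)},\qquad \theta=\frac{(N+\alpha)q-2Np}{Np(q-2)}.\tag{1.2}$$
After rescaling, its Euler–Lagrange equation is
$$u+|u|^{q-2}u=(I_\alpha*|u|^p)|u|^{p-2}u.\tag{TF}$$
Put $E(u)=\frac12\|u\|_2^2+\frac1q\|u\|_q^q-\frac1{2p}D(|u|^p)$. A *ground state* is a nonnegative solution of (TF) that minimizes $E$ on the Pohožaev manifold
$$\mathscr P=\Big\{u\in L^2\cap L^q,\ u\ne0:\ \tfrac N2\|u\|_2^2+\tfrac Nq\|u\|_q^q=\tfrac{N+\alpha}{2p}D(|u|^p)\Big\}.$$

### Previous results

Greco, Huang, Liu and Moroz [8] proved that optimizers and ground states exist under (1.1). (We use the numbering of their arXiv version.) Their main result, Theorem 1.3, describes every radial nonincreasing ground state $u$. It is smooth where it is positive, and:

- if $p<2$, then $u>0$ everywhere and $|x|^{(N-\alpha)/(2-p)}u(x)$ has a finite positive limit at infinity;
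- if $p=2$, then $u$ is continuous and supported in a ball;
- if $p>2$, then $u$ is supported in a ball, with a boundary jump of at least $\lambda_*=\big(\frac{p-2}{q-p}\big)^{1/(q-2)}$.

They left open whether the ground state is unique and whether the jump exceeds $\lambda_*$ [8, §§6.1–6.2]. They also conjectured an explicit optimizer for special $p,q$ [8, Remark 1.1].

For $p=2$, uniqueness is known in the following cases (see also the account in [2]):

- $\alpha=2$, by ODE methods (for example Flucher–Wei [6]);
- $\alpha<2$ and $q\le4$ (Chan–González–Huang–Mainini–Volzone [3]);
- $\alpha\le2$ and $q\ge4-2\alpha/N$ (Calvez–Carrillo–Hoffmann [1]);
- $q\ge4$ (Delgadino–Yan–Yao [4]).

Wei and Wu [12] study asymptotics and stability when both powers are close to the Hardy–Littlewood–Sobolev (HLS) exponent. Uniqueness has recently been proved for two related but different problems: the non-diagonal HLS inequality with $\alpha\ge2$ (Lu [11]), and the Choquard equation without local repulsion for $p\ge2$ (Fan–Li–Zhang [5]). To my knowledge, uniqueness for (TF) was open in general for $p\ne2$, and also for $p=2$, $\alpha>2$, $q<4$.

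### New results

**Theorem 1.** *Assume (1.1).*

1. *There is a radial nonincreasing function $u_*$ whose translates are exactly the ground states of (TF).*
2. *A function $v\neq0$ gives equality in (1.2) if and only if $|v|=c\,u_*((\cdot-x_0)/\ell)$ for some $c,\ell>0$ and $x_0\in\mathbb R^N$.*
3. *If $p>2$ and $B_R=\{u_*>0\}$, then*
$$\lim_{|x|\uparrow R}u_*(x)=\Big(\frac{q(p-2)}{2(q-p)}\Big)^{\frac1{q-2}}=\Big(\frac q2\Big)^{\frac1{q-2}}\lambda_*>\lambda_*.$$

The jump does not depend on $N$ or $\alpha$. Hence the $\alpha$-dependent jumps observed numerically in [8, Remark 3.1] cannot all be those of ground states.

**Theorem 2.** *Let $N\ge1$, $0<\alpha<N$, $p=\frac{N+\alpha+2}{N+1}$ and $q=\frac{2(N+2)}{N+1}$. Then $(1+|x|^2)^{-(N+1)/2}$ is the optimizer of (1.2), up to the symmetries above, and*
$$\mathscr C=\frac{N(N+\alpha+2)}{\pi^{\alpha/2}2^{\alpha+1}(N+2)}\,\frac{\Gamma(\frac{N-\alpha}2)}{\Gamma(\frac{N+\alpha}2+1)}\left(\frac{N+2}{2(N+1)}\,\frac{\Gamma(N+1)}{\Gamma(\frac N2+1)}\right)^{\alpha/N}.$$

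This is the conjecture of [8]. It needs an additional argument, because Theorem 1 classifies ground states and not all solutions.

Finally, let $N\ge3$ and $J_\delta(u)=\frac\delta2\|\nabla u\|_2^2+E(u)$. Let $u_\delta\ge0$ be a radial nonincreasing minimizer of $J_\delta$ among the nonzero $u\in H^1\cap L^q$ with $\frac{d}{d\ell}J_\delta(u(\cdot/\ell))|_{\ell=1}=0$. These are the rescaled Choquard ground states of [8, §4]. Theorem 1.4 of [8] gives convergence along some sequence to some ground state.

**Corollary 3.** *As $\delta\to0$, the whole family $u_\delta$ converges to $u_*$ in $L^2\cap L^q$, and $\delta\|\nabla u_\delta\|_2^2\to0$.*

### Method

Given two ground states, we minimize the energy over the profiles that are more concentrated than both. We show that this constrained minimizer still solves (TF). Two moment identities then force it to equal each of the two ground states. The last step is a nonlinear form of the familiar argument that plays one sign change against two orthogonality relations, as in [7].

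For $\alpha\ge2$, "more concentrated" is a single-crossing condition, and we use total positivity of the radial Riesz kernel, as does Lu [11]. For $\alpha<2$ we instead compare slopes at equal heights. Parametrizing radial profiles by their levels is also central to [4].

## 2. Reduction to a comparison principle

### 2.1. Densities and equilibria

Set
$$\mu=N-\alpha,\qquad \sigma=\frac{2N}{N+\alpha}\in(1,2),\qquad n=\frac2p,\qquad m=\frac qp,\qquad F_0(t)=\frac{t^n}n+\frac{t^m}m.$$
Then $0<n<\sigma<m$. With $\rho=|u|^p$, the condition $u\in\mathscr P$ reads $D(\rho)=\sigma\int F_0(\rho)$. In that case $E(u)=\frac{\alpha}{p(N+\alpha)}\int F_0(\rho)$.

Let $F$ be the convex envelope of $F_0$ on $[0,\infty)$. If $n\ge1$, then $F=F_0$ and we set $h_*=0$. If $n<1$, let $h_*$ be the minimum point of $F_0(t)/t$, so that
$$h_*^{m-n}=\frac{m(1-n)}{n(m-1)}=\frac{q(p-2)}{2(q-p)}.\tag{2.1}$$
Then $F$ is linear on $[0,h_*]$ and equals $F_0$ on $[h_*,\infty)$.

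In all cases $F'$ is positive and locally Lipschitz on $(0,\infty)$, and $F''>0$ on $(h_*,\infty)$. Moreover,
$$F(t)\ge c\,(t^{n_1}+t^m)\ge c\,t^\sigma,\qquad n_1=\max(n,1)<\sigma.\tag{2.2}$$
Define $g(v)=0$ for $v\le F'(0)$, and $g(v)=(F')^{-1}(v)$ otherwise. Then $g(v)$ minimizes $t\mapsto F(t)-vt$, and $g(v)>h$ if and only if $v>F'(h)$.

Let $\mathcal M$ be the set of radial nonincreasing $\rho\ge0$ with $\mathcal F(\rho):=\int F(\rho)<\infty$. We regard them as right-continuous functions of $r=|x|$. Write $V_\rho=I_\alpha*\rho$, and let $R_\rho(h)$ be the radius of the ball $\{\rho>h\}$. By (2.2) and the HLS inequality, $\rho\in L^\sigma$ and $V_\rho\in L^{\sigma/(\sigma-1)}$.

For $j=0,1$ put
$$k_j(r,s)=\int_{S^{N-1}}\omega_1^j\,I_\alpha(re_1-s\omega)\,d\omega,\qquad \Phi(r,s)=(I_\alpha*1_{B_s})(re_1).$$
On $(0,\infty)^2$ the kernels $k_j$ are symmetric, homogeneous of degree $-\mu$, and smooth off the diagonal. They are continuous as maps into $(0,\infty]$. This follows from $|re_1-s\omega|^2\ge rs|e_1-\omega|^2$, using dominated convergence or Fatou's lemma. The divergence theorem gives
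$$\Phi_s=s^{N-1}k_0,\qquad -\Phi_r=s^{N-1}k_1.\tag{2.3}$$

For $0\ne\rho\in\mathcal M$ and $R=R_\rho$, the layer-cake formula gives
$$V_\rho(r)=\int_0^\infty\Phi(r,R(h))\,dh=\int_r^\infty P_\rho,\qquad P_\rho(r):=-\int_0^\infty\Phi_r(r,R(h))\,dh.\tag{2.4}$$
The function $P_\rho$ is lower semicontinuous with values in $(0,\infty]$. In particular $V_\rho$ is continuous and strictly decreasing on $(0,\infty)$. We also have
$$\mathcal F(\rho)=\int_{\{R>0\}}F'(h)|B_{R(h)}|\,dh,\qquad D(\rho)=\sigma\int_{\{R>0\}}V_\rho(R(h))|B_{R(h)}|\,dh.\tag{2.5}$$
For the second identity, let $e(r,s)=\int_{B_r}I_\alpha*1_{B_s}$. This function is symmetric and homogeneous of degree $N+\alpha$, and $re_r=N|B_r|\Phi(r,s)$. Now integrate Euler's relation at $(R(h),R(h'))$ over $h$ and $h'$.

Call $0\ne\rho\in\mathcal M$ an **equilibrium** if $\rho=g(V_\rho)$. Then $R_\rho$ is continuous and
$$V_\rho(R_\rho(h))=F'(h)\quad\text{whenever }R_\rho(h)>0.\tag{2.6}$$
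An equilibrium takes no values in $(0,h_*]$. Hence $F(\rho)=F_0(\rho)$, and $\rho^{1/p}\in L^2\cap L^q$ solves (TF). Such solutions are bounded [8, Lemma 3.2]. By the equation, (2.5) and (2.6),
$$\int\rho^n+\int\rho^m=D(\rho)=\sigma\mathcal F(\rho)=\frac\sigma n\int\rho^n+\frac\sigma m\int\rho^m.\tag{2.7}$$
Thus $\int\rho^n$ and $\int\rho^m$ are fixed multiples of $\mathcal F(\rho)$, with the same factors for all equilibria.

### 2.2. Minimizing in a subclass

Call $\mathcal K\subset\mathcal M$ **admissible** if:

- it is closed in $\mathcal M$ under a.e. convergence;
- it is invariant under the contractions $\rho\mapsto\rho(\cdot/\ell)$, $0<\ell\le1$;
- for all large $T$, it contains $T1_{B_s}$ for every $s>0$.

The intersection of two admissible classes is admissible. A *minimizer in $\mathcal K$* means a minimizer of $\mathcal F$ on
$$\{\rho\in\mathcal K:\ \rho\ne0,\ D(\rho)\ge\sigma\mathcal F(\rho)\}.$$

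**Lemma 2.1.** *Let $\mathcal K$ be admissible. A minimizer in $\mathcal K$ exists, and every minimizing sequence has a subsequence converging a.e. to one. If $\rho$ is a minimizer and $V=V_\rho$, then:*

*(a) $D(\rho)=\sigma\mathcal F(\rho)$.*

*(b) If $\eta\in\mathcal K$ and $0\le\mathcal F(\eta)-\mathcal F(\rho)\le\int V(\eta-\rho)$, then $\eta=\rho$.*

*(c) If $g(\tau V)\in\mathcal K$ for all $\tau\ge1$, then $\rho$ is an equilibrium.*

*Proof.* The constraint set contains $T1_{B_s}$ for large $s$. On this set $\sigma\mathcal F\le D\le C\mathcal F^{2/\sigma}$, so $D$ is bounded away from zero. By (2.2), a minimizing sequence is dominated by $C\min(r^{-N/n_1},r^{-N/m})\in L^\sigma$. By Helly's theorem a subsequence converges a.e., and hence in $L^\sigma$. Then $D$ converges, and Fatou's lemma shows that the limit is a minimizer.

(a) If the inequality were strict, a slight contraction would preserve it and lower $\mathcal F$.

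(b) Let $t=\mathcal F(\eta)/\mathcal F(\rho)\ge1$. Contracting $\eta$ by the factor $t^{-1/N}$ gives an element of $\mathcal K$ with $\mathcal F=\mathcal F(\rho)$ and $D=t^{-2/\sigma}D(\eta)$. This value of $D$ is at most $D(\rho)$, since otherwise we would have a minimizer violating (a). As $D$ is positive definite,
$$\int V\eta\le\sqrt{D(\rho)D(\eta)}\le t^{1/\sigma}D(\rho)\le\Big(1+\frac{t-1}\sigma\Big)D(\rho)=\int V\rho+\mathcal F(\eta)-\mathcal F(\rho).$$
The hypothesis forces equality throughout. Hence $t=1$ and $D(\eta-\rho)=0$.

(c) Put $\eta_\tau=g(\tau V)$. By (2.2), $F(g(v))\le vg(v)\le Cv^{\sigma/(\sigma-1)}$, so $\eta_\tau$ always belongs to $\mathcal M$. The level sets of $V$ are null, so $\mathcal F(\eta_\tau)$ is continuous in $\tau$. It tends to infinity with $\tau$. The minimizing property of $g$ gives
$$\mathcal F(\eta_\tau)-\mathcal F(\rho)\le\tau\int V(\eta_\tau-\rho).$$
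If $\mathcal F(\eta_1)\ge\mathcal F(\rho)$, then (b) gives $\rho=\eta_1$.

Otherwise choose $\tau>1$ with $\mathcal F(\eta_\tau)=\mathcal F(\rho)$. Then (b) gives $\rho=\eta_\tau$, so $\tau V(R_\rho)=F'$ on $\{R_\rho>0\}$. By (2.5), $\tau D(\rho)=\sigma\mathcal F(\rho)$, which contradicts (a). ∎

The following proposition is proved in Sections 3 and 4.

**Proposition 2.2.** *To each equilibrium $\bar\rho$ one can associate an admissible class $\mathcal K(\bar\rho)$ with the following properties.*

*(X) If $\rho\in\mathcal K(\bar\rho)$ and $\ell\ge1$, there is $h_0\in[0,\infty]$ such that $R_\rho\le\ell R_{\bar\rho}$ on $(0,h_0)$ and $R_\rho\ge\ell R_{\bar\rho}$ on $(h_0,\infty)$.*

*(E) For any equilibria $\rho_1,\rho_2$, every minimizer in $\mathcal K(\rho_1)\cap\mathcal K(\rho_2)$ is an equilibrium.*

### 2.3. Proof of Theorem 1

Let $\rho_1$ be a minimizer in $\mathcal M$. It is an equilibrium by Lemma 2.1(c). We claim that *every equilibrium $\rho\in\mathcal K(\rho_1)$ equals $\rho_1$.*

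By (2.7) and minimality, $\ell^N:=\mathcal F(\rho)/\mathcal F(\rho_1)\ge1$. Put $d=R_\rho^N-\ell^NR_{\rho_1}^N$. By (2.7) and the layer-cake formula,
$$\int_0^\infty h^{n-1}d(h)\,dh=\int_0^\infty h^{m-1}d(h)\,dh=0.$$
Take $h_0$ from (X). If $h_0=\infty$, then $d\le0$, so $d=0$. Otherwise $(h^{m-1}-h_0^{m-n}h^{n-1})\,d(h)$ is nonnegative with integral zero, and again $d=0$. Thus $\rho=\rho_1(\cdot/\ell)$. Both functions satisfy $D=\sigma\mathcal F$, so $\ell=1$. This proves the claim.

Now let $\rho_2$ be any equilibrium, and let $\rho$ be a minimizer in $\mathcal K(\rho_1)\cap\mathcal K(\rho_2)$. By (E) and the claim, $\rho=\rho_1$. If $\rho_2$ is also a minimizer in $\mathcal M$, then likewise $\rho=\rho_2$. So the minimizer in $\mathcal M$ is unique. Call it $\rho_*$. We have also shown that
$$\rho_*\in\mathcal K(\bar\rho)\quad\text{for every equilibrium }\bar\rho.\tag{2.8}$$

Put $u_*=\rho_*^{1/p}$ and $c_*=\mathcal F(\rho_*)=\int F_0(\rho_*)$. Then $u_*\in\mathscr P$ solves (TF).

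Suppose that $0\ne u\in L^2\cap L^q$ and that $\rho=|u|^p$ satisfies $D(\rho)\ge\sigma\int F_0(\rho)$. By Riesz's inequality, the symmetric decreasing rearrangement $\rho^\#$ satisfies $D(\rho^\#)\ge D(\rho)\ge\sigma\mathcal F(\rho^\#)$. Hence
$$\int F_0(\rho)\ge\mathcal F(\rho^\#)\ge c_*.$$
If $\int F_0(\rho)=c_*$, then $\rho^\#=\rho_*$ and $D(\rho^\#)=D(\rho)$. The strict Riesz inequality [10, Theorem 3.9] then shows that $\rho$ is a translate of $\rho_*$. This proves part 1.

For part 2, rescale $v$ so that its $L^2$ and $L^q$ norms equal those of $u_*$. The quotient in (1.2) is unchanged. By the preceding paragraph, $D(|v|^p)\ge D(\rho_*)$ holds only if $|v|$ is a translate of $u_*$.

Part 3 follows from $\rho_*=g(V_{\rho_*})$ and (2.1), since $g(v)\to h_*$ as $v\downarrow F'(0)$. ∎

### 2.4. Proof of Corollary 3

For $0\neq\varphi\in C_c^\infty$ we have $J_\delta(u_\delta)\le\max_\ell J_\delta(\varphi(\cdot/\ell))$. Let $\delta\to0$, and then let $\varphi\to u_*$ in $L^2\cap L^q$. This gives $\limsup J_\delta(u_\delta)\le E(u_*)$.

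For $\rho_\delta=u_\delta^p$, the constraint gives $D(\rho_\delta)\ge\sigma\int F_0(\rho_\delta)$ and
$$J_\delta(u_\delta)=\frac{\alpha+2}{2(N+\alpha)}\,\delta\|\nabla u_\delta\|_2^2+\frac{\alpha}{p(N+\alpha)}\int F_0(\rho_\delta).$$
Since $\int F_0(\rho_\delta)\ge\mathcal F(\rho_\delta)\ge c_*$, both quantities tend to $c_*$, and $\delta\|\nabla u_\delta\|_2^2\to0$.

By Lemma 2.1 and uniqueness, every sequence $\delta\to0$ has a subsequence along which $u_\delta\to u_*$ a.e. Fatou's lemma, applied to the two terms of $F_0$, shows that both norms converge. The convergence is therefore strong. ∎

## 3. Proof of Proposition 2.2 for $\alpha\ge2$

Say that a radial function has **type $(+,-)$** if, for some $a\in[0,\infty]$, it is nonnegative a.e. on $\{r<a\}$ and nonpositive a.e. on $\{r>a\}$.

**Lemma 3.1.** *Let $2\le\alpha<N$.*

*(a) Let $f$ be a difference of elements of $\mathcal M$, of type $(+,-)$. If $0<r_1<r_2$ and $V_f(r_2)>0$, then $V_f(r_1)>0$. If $f$ is bounded, one may also take $r_1=0$.*

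*(b) For $\rho\in\mathcal M$, the function $r^\mu V_\rho(r)$ is nondecreasing.*

*Proof.* We recall why $k_0$ is totally positive of order two (compare [11, §2]). For $r\le s$ one has the classical formula $k_0=c\,s^{-\mu}\,{}_2F_1(1-\frac\alpha2,\frac\mu2;\frac N2;r^2/s^2)$. Euler's integral turns it into
$$k_0(r,s)=c'(rs)^{2-N}\int_0^\infty\phi(r,t)\phi(s,t)\,t^{\mu-1}dt,\qquad \phi(r,t)=(r^2-t^2)^{\alpha/2-1}1_{\{t<r\}}.$$
For $r_1<r_2$, the ratio $\phi(r_1,t)/\phi(r_2,t)$ is nonincreasing in $t<r_2$. So the ordered $2\times2$ minors of $\phi$ are nonnegative. By the Cauchy–Binet formula, so are those of $k_0$. Thus $\psi(s)=k_0(r_1,s)/k_0(r_2,s)$ is nonincreasing. This remains true for $r_1=0$, which gives (b).

For (a), the cases $a\in\{0,\infty\}$ are trivial. Otherwise
$$V_f(r_1)-\psi(a)V_f(r_2)=\int_0^\infty(\psi(s)-\psi(a))\,k_0(r_2,s)f(s)s^{N-1}ds\ge0.\qquad∎$$

Define
$$\mathcal K(\bar\rho)=\{\rho\in\mathcal M:\ \rho-c\bar\rho(\cdot/\ell)\text{ has type }(+,-)\text{ whenever }0<c\le1\le\ell\}.$$
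This class is invariant under contractions and contains $T1_{B_s}$ for $T\ge\bar\rho(0)$. It is closed, as one sees by passing to a convergent subsequence of crossing points. So it is admissible.

For (X), let $a$ be a crossing point of $\rho-\bar\rho(\cdot/\ell)$ and take $h_0=\bar\rho(a/\ell)$. If $a\in\{0,\infty\}$, the two functions are ordered and (X) is trivial.

By Lemma 2.1(c), property (E) follows once we show that $\rho\in\mathcal K(\bar\rho)$ and $\tau\ge1$ imply $g(\tau V_\rho)\in\mathcal K(\bar\rho)$. Fix $\ell\ge1$, and put $U=\tau V_\rho$ and $\bar U=V_{\bar\rho}(\cdot/\ell)$. Then $\bar\rho(\cdot/\ell)=g(\bar U)$. For $0<c\le1$,
$$U-c\bar U=\tau I_\alpha*\big(\rho-c\tau^{-1}\ell^{-\alpha}\bar\rho(\cdot/\ell)\big).$$
By Lemma 3.1(a), the function $y=\min(1,U/\bar U)$ is therefore nonincreasing.

Suppose that $g(U(r_2))>c\,g(\bar U(r_2))$ and $r_1<r_2$. It suffices to show that $g(U(r_1))\ge c\,g(\bar U(r_1))$. This is clear if $y(r_2)=1$.

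Suppose $y_2=y(r_2)<1$. The function $x\mapsto\log g(e^x)$ is concave where it is finite. Indeed, it is the inverse of an increasing branch of the convex function $\log(e^{(n-1)x}+e^{(m-1)x})$. Hence $g(y_2v)/g(v)$ is nondecreasing in $v$ where it is positive, and
$$\frac{g(U(r_1))}{g(\bar U(r_1))}\ge\frac{g(y_2\bar U(r_1))}{g(\bar U(r_1))}\ge\frac{g(y_2\bar U(r_2))}{g(\bar U(r_2))}>c.$$
This proves (E). ∎

## 4. Proof of Proposition 2.2 for $\alpha<2$

### 4.1. Comparing slopes at equal heights

**Lemma 4.1.** *Let $\alpha<2$ and $k=k_0-k_1$. Then*
$$\partial_rk_0\ge0\ \ (r<s),\qquad -r\partial_rk_0\ge\mu k_0\ \ (r>s),\tag{4.1}$$
$$0\le-r\partial_rk\le\mu k\ \ (r\ne s).\tag{4.2}$$

*Proof.* We use Newton's pairing of opposite directions. Let $x=re_1$ with $r<s$, and write points of $\partial B_s$ as $y=x+d(\xi)\xi$ with $\xi\in S^{N-1}$. Then $dS=d^{N-1}d\xi/\cos\vartheta$, where the angle $\vartheta$ between $\xi$ and the normal at $y$ is even in $\xi$. For a weight $\chi(y)$,
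$$\partial_r\int_{\partial B_s}\chi(y)|x-y|^{-\mu}dS=\mu\int_{S^{N-1}}\chi\,d^{\alpha-2}\,\frac{\xi_1\,d\xi}{\cos\vartheta}.$$
If $\xi_1>0$, then $d(\xi)<d(-\xi)$. Taking $\chi=1$ gives $\partial_rk_0\ge0$.

Next take $\chi=1-y_1/s=(d^2-(s-r)^2)/(2rs)$. Now $\chi d^{\alpha-2}$ increases with $d$, so $\partial_rk\le0$ for $r<s$. For $r>s$ this inequality is immediate, because $|x-y|$ increases with $r$ and $\chi\geq0$.

The remaining inequalities follow from symmetry and Euler's relation $(r\partial_r+s\partial_s)k_j=-\mu k_j$. ∎

We use the next lemma with $\beta=1$ here, and with $\beta=2$ in Section 5.

**Lemma 4.2.** *Let $\alpha<2$ and $\beta\in\{1,2\}$. Let $\rho,\bar\rho\in\mathcal M$ with $\bar\rho$ bounded, and suppose that $R_\rho^\beta-R_{\bar\rho}^\beta$ is nondecreasing on $(0,\bar\rho(0))$. Let $h$ be a level at which $r=R_\rho(h)$ and $\bar r=R_{\bar\rho}(h)$ are positive. Then*
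$$\frac{P_\rho(r)}{\beta r^{\beta-1}}-\kappa V_\rho(r)\ \ge\ \frac{P_{\bar\rho}(\bar r)}{\beta\bar r^{\beta-1}}-\kappa V_{\bar\rho}(\bar r)\tag{4.3}$$
*in each of the following cases:*

*(a) $r=\bar r$ and $0\le\kappa\le\mu/(\beta r^\beta)$;*

*(b) $r\le\bar r$ and $\kappa=\mu/(\beta r^\beta)$;*

*(c) $r\ge\bar r$, $\kappa=0$ and $\beta=1$.*

*Proof.* Put $G(z,\zeta)=\Phi(z^{1/\beta},\zeta^{1/\beta})$ for $\zeta>0$, and $G=0$ for $\zeta\le0$. Put
$$\Psi=-G_z-\kappa G,\qquad \Pi=G_z+G_\zeta.$$
We first check that, off the diagonal,
$$\Pi\ge0,\qquad -\Pi_z\le\frac{\mu}{\beta z}\Pi,\qquad\text{and}\quad\Pi_z\le0\ \text{ if }\beta=1.\tag{4.4}$$
For $\beta=1$ we have $\Pi=\zeta^{N-1}k(z,\zeta)$, and (4.2) applies. For $\beta=2$, write $z=t^2$ and $\zeta=s^2$. By (2.3), Euler's relation for $\Phi$ reads $\alpha\Phi(s,t)=t^{N-1}(tk_0-sk_1)$. Therefore
$$\Pi=\frac{s^{N-2}}{2t}(tk_0-sk_1)=\frac\alpha2s^{N-2}t^{-\mu}\Phi(s/t,1).$$
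So $t^\mu\Pi$ is positive and increasing in $t$, which gives (4.4).

Now fix $z=r^\beta$, $\bar z=\bar r^\beta$ and $\delta=z-\bar z$. For another level $h'$, put $\zeta=R_\rho(h')^\beta$ and $\bar\zeta=R_{\bar\rho}(h')^\beta$. By (2.4), it suffices to prove
$$\Psi(z,\zeta)\ge\Psi(\bar z,\bar\zeta)\tag{4.5}$$
and to integrate over $h'$.

In all three cases $0\le\kappa\le\mu/(\beta z)$. By (2.3) and (4.1), $\Psi(z,\cdot)$ is therefore nondecreasing on $(-\infty,z]$ and nonincreasing on $[z,\infty)$. It is continuous with values in $(-\infty,\infty]$.

If $h'\ge\bar\rho(0)$, then $\bar\zeta=0$ and $\zeta\le z$. Hence $\Psi(z,\zeta)\ge0=\Psi(\bar z,\bar\zeta)$.

If $h'<\bar\rho(0)$, the hypothesis implies that $\zeta$ lies between $z$ and $\bar\zeta+\delta$. Hence
$$\Psi(z,\zeta)\ge\Psi(\bar z+\delta,\bar\zeta+\delta).$$
It remains to show that the right side is at least $\Psi(\bar z,\bar\zeta)$. This is trivial in case (a). Otherwise we may assume $\bar\zeta\ne\bar z$ by continuity, and then
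$$\frac d{dt}\Psi(\bar z+t,\bar\zeta+t)=-\Pi_z-\kappa\Pi.$$
In case (b) this derivative is nonpositive for $\delta\le t\le0$, by (4.4) and $\bar z+t\ge z$. In case (c) it is nonnegative for $0\le t\le\delta$. This proves (4.5). ∎

With $\beta=1$, cases (b) and (c) together give
$$V_\rho(r)\ge V_{\bar\rho}(\bar r)\quad\Longrightarrow\quad P_\rho(r)\ge P_{\bar\rho}(\bar r).\tag{4.6}$$

### 4.2. The class

Define
$$\mathcal K(\bar\rho)=\{\rho\in\mathcal M:\ R_\rho-R_{\bar\rho}\text{ is nondecreasing on }(0,\bar\rho(0))\}.$$
Its elements are at least as steep as $\bar\rho$ at every height. It contains $T1_{B_s}$ for $T\ge\bar\rho(0)$. It is closed, because a.e. convergence implies convergence of the level radii at continuity points. It is invariant under contractions, because
$$\ell R_\rho-R_{\bar\rho}=\ell(R_\rho-R_{\bar\rho})-(1-\ell)R_{\bar\rho}.$$
For $\ell\ge1$, the function $R_\rho-\ell R_{\bar\rho}$ is nondecreasing on $(0,\bar\rho(0))$ and nonnegative afterwards. This gives (X).

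### 4.3. Proof of (E)

Let $\rho$ be a minimizer in $\mathcal K=\mathcal K(\rho_1)\cap\mathcal K(\rho_2)$. Write $R,V,P$ for the quantities attached to $\rho$, and $R_i,V_i,P_i$ for those attached to $\rho_i$. Let $T_i=\rho_i(0)$ and $T=\max(T_1,T_2)$.

*Step 1: slopes.* Each $P_i$ is locally bounded below by a positive constant. By (2.4) and (2.6), $R_i$ is therefore locally Lipschitz on $(0,T_i)$, and
$$P_i(R_i)\,|R_i'|=F''\quad\text{a.e. on }(0,T_i).\tag{4.7}$$
Here and below we use the change of variables formula for monotone absolutely continuous functions, with $\infty\cdot0=0$.

Since $\rho\in\mathcal K$, the function $R$ is locally Lipschitz on $(0,T)$, with
$$|R'(h)|\le L(h):=\min\{|R_i'(h)|:\ T_i>h\}\quad\text{a.e.}$$
By (4.7), $L>0$ a.e. on $(h_*,T)$. On $(0,h_*]$ the $R_i$ are constant, so $R$ is a positive constant there.

Let $\hat R(h)$ be the radius of $\{V>F'(h)\}$, that is, the level radius of $g(V)$. It is continuous and nonincreasing. We shall prove that
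$$R\ge\hat R.\tag{4.8}$$
If this fails, then $R<\hat R$ on an interval. Fix a continuity point $h_0\ne T$ of $R$ in that interval.

*Step 2: a barrier.* Suppose first that $h_0<T$. On $[h_0,T]$ put
$$S_0(h)=R(h_0)-\int_{h_0}^hL.$$
In this step $R(T)$ denotes the left limit. We claim that
$$S_0<\max(R,\hat R)\quad\text{on }[h_0,T].\tag{4.9}$$
If not, let $b>h_0$ be the first point where (4.9) fails. The function $R-S_0$ is nondecreasing and vanishes at $h_0$. Hence $R=S_0$ on $[h_0,b]$, and consequently $R<\hat R$ on $[h_0,b)$. Also $R>0$ on $[h_0,b)$, since $S_0$ is strictly decreasing beyond $h_*$.

For a.e. $h\in(h_0,b)$ there is thus an index $i$ with
$$h<T_i,\qquad |R'(h)|=|R_i'(h)|,\qquad V(R(h))>F'(h)=V_i(R_i(h)).$$
By (4.6) and (4.7), $P(R)|R'|\ge F''$ a.e. on $(h_0,b)$. Integrating gives
$$V(R(h))-F'(h)\ge V(R(h_0))-F'(h_0)>0\qquad(h_0\le h<b).$$
So $V(R(h))>F'(b)$ for $h$ close to $b$. It follows that $\hat R(b)>R(h)\ge S_0(b)$, contrary to the choice of $b$. This proves (4.9).

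*Step 3: a competitor.* If $h_0<T$, compactness gives $\varepsilon>0$ with $S_0+\varepsilon\le\max(R,\hat R)$ on $[h_0,T]$. Define
$$S=R(h_0)+\varepsilon\ \text{ on }(0,h_0),\qquad S=(S_0+\varepsilon)_+\ \text{ on }[h_0,T),\qquad S=0\ \text{ on }[T,\infty).$$
If $h_0>T$, simply take $S=\hat R(h_0)1_{(0,h_0)}$. In both cases:

- $S$ is bounded, nonincreasing and eventually zero;
- $S-R_i$ is nondecreasing on $(0,T_i)$;
- $S\le\max(R,\hat R)$;
- $S>R$ just to the left of $h_0$.

Hence the function $\eta$ with $R_\eta=\max(R,S)$ belongs to $\mathcal K$, with $\eta\ge\rho$ and $\eta\ne\rho$. Moreover,
$$\mathcal F(\eta)-\mathcal F(\rho)-\int V(\eta-\rho)=\int_0^\infty\!\!\int_{R(h)<|x|<R_\eta(h)}\big(F'(h)-V(x)\big)\,dx\,dh\le0.$$
This contradicts Lemma 2.1(b), and (4.8) follows.

*Step 4: conclusion.* By (4.8), $V(R)\le F'$ on $\{R>0\}$. By Lemma 2.1(a) and (2.5),
$$\int_{\{R>0\}}\big(V(R(h))-F'(h)\big)|B_{R(h)}|\,dh=0.$$
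So $R=\hat R$ a.e. on $\{R>0\}$. On $\{R=0\}$ the same follows from (4.8). Thus $\rho=g(V)$. ∎

The proofs of Theorem 1 and Corollary 3 are now complete.

## 5. Proof of Theorem 2

Put $z=|x|^2$, $\nu=\mu/2$, $\gamma=(N+\alpha+2)/2$ and $b_*=\alpha/\mu$. For the given exponents,
$$1<n<m<2,\qquad \gamma(n-1)=\nu,\qquad\gamma(m-1)=\nu+1.$$
We start from the classical identity for the HLS optimizers (see [9]):
$$I_\alpha*(z+b)^{-(N+\alpha)/2}=\frac{\Gamma(\nu)}{2^\alpha\Gamma(\gamma-1)}\,b^{-\alpha/2}(z+b)^{-\nu}.$$
Differentiate in $b$ and dilate. The potential of $\rho_{a,b}=(az+b)^{-\gamma}$ is then
$$V_{a,b}=c_1(ab)^{-\alpha/2}\Big[\frac{b_*}b(az+b)^{-\nu}+(az+b)^{-\nu-1}\Big],\qquad c_1=\frac{\Gamma(\nu+1)}{2^\alpha\Gamma(\gamma)}.\tag{5.1}$$
Choose $a_*$ with $c_1(a_*b_*)^{-\alpha/2}=1$. Then $\bar\rho=\rho_{a_*,b_*}$ is an equilibrium. We suppose that $\rho:=\rho_*\ne\bar\rho$ and derive a contradiction.

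Write $\rho=w(z)^{-\gamma}$. By [8, Theorem 1.3], recalled in Section 1, $w\in C^1[0,\infty)$ and $w$ is comparable to $1+z$. From now on we view $V=V_\rho$ and $V_{a,b}$ as functions of $z$. We have
$$V=w^{-\nu}+w^{-\nu-1},\qquad -\frac{V'}V=\frac{w'}w\,\epsilon(w),\qquad -\frac{V_{a,b}'}{V_{a,b}}=\frac a{az+b}\,\epsilon\Big(\frac{b_*(az+b)}b\Big),\tag{5.2}$$
where $\epsilon(t)=\nu+\frac1{1+t}$.

### 5.1. The central value

We claim that $b_0:=w(0)<b_*$. Suppose instead that $\rho(0)\le\bar\rho(0)$. By (2.8), $\rho\in\mathcal K(\bar\rho)$.

- If $\alpha<2$, the nondecreasing function $R_\rho-R_{\bar\rho}$ tends to $0$ at the level $\bar\rho(0)$. So $\rho\le\bar\rho$.
- If $\alpha\ge2$, Lemma 3.1(a) with $r_1=0$ gives $V_\rho\le V_{\bar\rho}$. So again $\rho\le\bar\rho$.

On the other hand,
$$0=\int(\bar\rho V_\rho-\rho V_{\bar\rho})=\int\rho\bar\rho\,\Big(\frac{F'(\rho)}\rho-\frac{F'(\bar\rho)}{\bar\rho}\Big),$$
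and $F'(t)/t$ is strictly decreasing. Hence $\rho=\bar\rho$, a contradiction. This proves the claim.

It follows that, for some $c>0$,
$$\epsilon(b_0t)-\epsilon(b_*t)\ge c/t\qquad(t\ge1).\tag{5.3}$$

### 5.2. The case $\alpha\ge2$

Let $\ell=\inf_{z>0}(w/w'-z)$. Lemma 3.1(b) and (5.2) give
$$\frac w{w'}-z\ge\frac{z}{\nu(1+w)}.$$
Since $w\le C(1+z)$ and $w'$ is bounded near $0$, we get $0<\ell<\infty$.

By the definition of $\ell$, the ratio $w/(z+\ell)$ is nonincreasing. With $t=1+z/\ell$, this gives $w\le b_0t$. It also shows that $\rho_{1,\ell}-c\rho$ has type $(+,-)$ for every $c>0$. By Lemma 3.1(a), $V_{1,\ell}/V$ is nonincreasing. Then (5.2) yields
$$\frac{w'}w\,\epsilon(b_0t)\le\frac{w'}w\,\epsilon(w)\le\frac{\epsilon(b_*t)}{\ell t}.$$
By (5.3), $w/w'\ge\ell t+c'=z+\ell+c'$, with $c'>0$ independent of $z$. This contradicts the definition of $\ell$.

### 5.3. The case $\alpha<2$

*Step 1: behaviour at infinity.* We show that, for some $a_\infty>0$,
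$$w=a_\infty z+O(1),\qquad w'\to a_\infty\qquad(z\to\infty).\tag{5.4}$$
Let $Z=-x\cdot\nabla V\ge0$ and $Y=-x\cdot\nabla\rho=g'(V)Z$. Euler's relation for $\Phi$ gives $Z+\alpha V=I_\alpha*Y$. Also $\int Y=N\int\rho$, and
$$g'(V)\le C\rho/V\le C(1+|x|)^{-2\alpha-2}.$$

First, $Z$ is bounded. For $1<\ell<2$ let $Z_\ell(x)=V_\rho(x/\ell)-V_\rho(x)$ and $f_\ell=\rho(\cdot/\ell)-\rho$. Then
$$0\le Z_\ell\le I_\alpha*f_\ell,\qquad 0\le f_\ell\le CZ_\ell,\qquad \int f_\ell\le C(\ell-1).$$
Splitting the kernel at a small radius $\delta$ gives $\|Z_\ell\|_\infty\le C\delta^\alpha\|Z_\ell\|_\infty+C\delta^{-\mu}(\ell-1)$. Hence $\|Z_\ell\|_\infty\le C(\ell-1)$, and $Z$ is bounded.

Next, suppose $Z\le C(1+|x|)^{-j}$ with $j\ge0$. Then $Y\le C(1+|x|)^{-j-2\alpha-2}$, and so
$$Z\le I_\alpha*Y\le C(1+|x|)^{-\min(j+2,\mu)}.$$
After finitely many steps we reach $j=\mu$. Thus both $\rho$ and $Y$ are $O((1+|x|)^{-N-\alpha-2})$.

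A radial function $f$ with this decay satisfies $I_\alpha*f=I_\alpha\int f+O(|x|^{-\mu-2})$. Indeed, $k_0(r,s)=k_0(r,0)(1+O(s^2/r^2))$ for $s<r/2$, while the region $s>r/2$ contributes $O(r^{-N-2})$. Therefore, for some $M>0$,
$$V=Mz^{-\nu}(1+O(1/z)),\qquad Z=\mu Mz^{-\nu}(1+O(1/z)).$$
Since $Z=-2zV'$, (5.4) follows from (5.2).

*Step 2: an improved slope bound.* Let $a=\sup w'$, which is finite by (5.4). Then $\rho\ge\rho_{a,b_0}$, so $V(0)\ge V_{a,b_0}(0)$. By (5.1),
$$\Lambda:=c_1(ab_0)^{-\alpha/2}\le\frac{1+b_0}{1+b_*}<1.$$
We claim that, for some $c>0$,
$$w'\le a-c/w\quad\text{on }[0,\infty).\tag{5.5}$$
By continuity it suffices to consider a point $z_0>0$. Put $w_0=w(z_0)$. For $0<b\le b_0$ put
$$z_b=\frac{w_0-b}a,\qquad \kappa_b=-\frac{V_{a,b}'(z_b)}{V_{a,b}(z_b)}=\frac a{w_0}\,\epsilon\Big(\frac{b_*w_0}b\Big).$$
Then $0<z_{b_0}\le z_0$, and $\kappa_b$ increases with $b$.

Because $w'\le a$, the function $R_{\rho_{a,b}}^2-R_\rho^2$ is nondecreasing on $(0,\rho(0))$. Apply Lemma 4.2 with $\beta=2$ to the pair $(\rho_{a,b},\rho)$ at the level $w_0^{-\gamma}$. We obtain
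$$-V'(z_0)-\kappa V(z_0)\le(\kappa_b-\kappa)V_{a,b}(z_b)\tag{5.6}$$
if $z_b=z_0$ and $0\le\kappa\le\nu/z_b$, or if $z_b\le z_0$ and $\kappa=\nu/z_b$.

*Case A: $\kappa_{b_0}z_{b_0}\le\nu$.* As $b\downarrow0$,
$$\kappa_bz_b=\nu+\frac{\nu b}{w_0}\Big(\frac2\alpha-1\Big)+O(b^2),$$
which exceeds $\nu$ for small $b$. So, decreasing $b$ from $b_0$, we reach a first $b>0$ at which $z_b=z_0$ or $\kappa_bz_b=\nu$. For this $b$ we may take $\kappa=\kappa_b$ in (5.6). This gives $-V'(z_0)/V(z_0)\le\kappa_b\le\kappa_{b_0}$, that is,
$$w'(z_0)\,\epsilon(w_0)\le a\,\epsilon(b_*w_0/b_0).$$
Now (5.3) with $t=w_0/b_0$ gives (5.5) at $z_0$.

*Case B: $\kappa_{b_0}z_{b_0}>\nu$.* Take $b=b_0$ and $\kappa=\nu/z_{b_0}=a\nu/(w_0-b_0)$. The right side of (5.6) is positive, so we may replace the factor $\Lambda$ in $V_{a,b_0}$ by $1$. Using (5.1) and (5.2) and cancelling $\kappa V(z_0)$, we obtain
$$\big(a-w'(z_0)\big)\frac{\nu w_0+\nu+1}{w_0^{2}}\ \ge\ \Big(\frac{b_*}{b_0}-1\Big)\Big(\kappa-\frac{a\nu}{w_0}\Big)\ \ge\ \frac{a\nu(b_*-b_0)}{w_0^2}.$$
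Since $w_0\ge b_0$, this again gives (5.5) at $z_0$. In both cases the constant is independent of $z_0$.

*Step 3: the contradiction.* By (5.5), the supremum $a$ is not attained. So $a=a_\infty$ by (5.4). Integrating (5.5) gives
$$w\le b_0+a_\infty z-c'\log(1+z)$$
with $c'>0$. This contradicts (5.4).

### 5.4. The constant

We have shown that $\rho_*=\bar\rho$ for every $\alpha\in(0,N)$. By Theorem 1, $v=(1+|x|^2)^{-(N+1)/2}$ is the optimizer, up to symmetries. Put
$$A=\|v\|_2^2=\frac{\pi^{N/2}\Gamma(\frac N2+1)}{\Gamma(N+1)},\qquad B=\|v\|_q^q=\frac{N+2}{2(N+1)}A.$$
By (5.1), $D(v^p)=c_1(b_*A+B)$. Since $p\theta=2\alpha/N$ and $2p(1-\theta)/q=1-\alpha/N$,
$$\mathscr C=\frac{c_1(b_*A+B)}{A^{2\alpha/N}B^{1-\alpha/N}}=\frac{\Gamma(\nu)}{2^{\alpha+1}\Gamma(\gamma)}\,\frac{N(N+\alpha+2)}{N+2}\Big(\frac B{A^2}\Big)^{\alpha/N}.$$
This is the value stated in Theorem 2. ∎
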